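\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathfrak L}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathfrak K}
\newcommand{\BB}{\mathfrak B}
\newcommand{\Aa}{\mathfrak A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\dR}{d_{\mathrm{dR}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
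\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ve}{ve}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\TW}{TW}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title[Forms on the nerve of a quasi-Poisson groupoid]{The homotopy Poisson algebra of forms\\ on the nerve of a quasi-Poisson groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lang and Liu constructed a graded weak Lie $2$-algebra from the multiplicative forms on a quasi-Poisson groupoid and the forms on its base, and left its Morita invariance open. These forms make up the truncation of the Bott--Shulman--Stasheff complex in simplicial degrees $0$ and $1$. We extend the brackets to the whole complex and prove that both the extension and the truncation are Morita invariant. On a suitable commutative model, only the binary and ternary higher brackets are nonzero, and they obey the Leibniz rule. We also construct an $L_\infty$-morphism to multivector fields, which is a quasi-isomorphism when the quasi-Poisson structure is non-degenerate.
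\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A multiplicative bivector field on a Lie groupoid is quasi-Poisson when its failure to be Poisson is controlled by a trisection of the Lie algebroid \cite{ILX}. Up to Morita equivalence, these are the $(+1)$-shifted Poisson structures on differentiable stacks \cite{BCLX}. A Poisson structure on a manifold induces the Koszul bracket on differential forms, so one expects a bracket on the de Rham algebra of such a stack.

We first recall what is known. Multiplicative multivector fields form a Morita invariant graded Lie $2$-algebra \cite{BCLX}; explicit transfer formulas are given in \cite{Ye}. Chen, Lang and Liu treated multiplicative forms, first on Poisson groupoids \cite{CLL0} and then on quasi-Poisson groupoids \cite[Theorems 3.1 and 3.6]{CLL}. In the second case they obtained a graded weak Lie $2$-algebra, with a morphism to multivector fields. They left open its behaviour under Morita equivalence and its relation to quasi-symplectic groupoids. \'Alvarez and Cueca \cite[Propositions 3.19 and 3.21]{AC}, extending \cite{OW}, proved Morita invariance for multiplicative sections of quasi LA-groupoids, which covers the case of $1$-forms.

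All these results concern two-term complexes, which see the cohomology of the stack only in degrees $0$ and $1$. Our aim is to remove this restriction, for forms of every degree and with no connectedness or properness assumption.

\medskip
\emph{$\bullet$ Forms on the nerve.}
Manifolds are Hausdorff and second countable. Let $\G\rightrightarrows M$ be a Lie groupoid, with Lie algebroid $A=\ker(s_*)|_M$ and anchor $\rho=t_*$. A section $u$ of $A$ gives invariant vector fields $\overrightarrow u$ and $\overleftarrow u=-\mathrm{inv}_*\overrightarrow u$, and this notation is extended multiplicatively to $\Gamma(\wedge^\bullet A)$. A point of the nerve $\G_n$ is a family of arrows $g_{jk}:x_k\to x_j$, with $j,k\in[n]=\{0,\dots,n\}$, such that $g_{ij}g_{jk}=g_{ik}$.

The \textbf{Bott--Shulman--Stasheff complex} is
\[
C^{p,q}(\G)=\Omega^p(\G_q).
\]
Its differentials are $d=(-1)^q\dR$ and the alternating sum $\partial$ of the pullbacks along face maps. Multiplicative forms are the $\partial$-cocycles with $q=1$. Thus the complex studied in \cite{CLL} is the subcomplex
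\[
\LL(\G)=\Big(\Omega^\bullet(M)\xrightarrow{\ s^*-t^*\ }\Omega^\bullet_{\mathrm{mult}}(\G)\Big)\subset C(\G).
\]
A \textbf{Morita morphism} is the projection $\G[X]\to\G$ from the pullback groupoid along a surjective submersion $X\to M$. It induces an isomorphism on the $\partial$-cohomology $H^q(\G,\Omega^p)$ \cite{Be}.

\medskip
\emph{$\bullet$ Quasi-Poisson groupoids.}

\begin{definition}[\cite{ILX,BCLX}]
A \textbf{quasi-Poisson structure} on $\G$ consists of a multiplicative bivector field $P$ and a section $\Phi\in\Gamma(\wedge^3A)$ with
\[
\tfrac12[P,P]=\overrightarrow\Phi-\overleftarrow\Phi,\qquad [P,\overrightarrow\Phi]=0 .
\]
It is \textbf{non-degenerate} if the chain map from $T^*M\to A^*$ to $A\to TM$ induced by $P^\sharp$ is a quasi-isomorphism at every point of $M$.
\end{definition}

Sections of $\wedge^2A$ act on quasi-Poisson structures by twists; see \eqref{twist}. \textbf{Morita equivalence} of quasi-Poisson groupoids is generated by twists and by Morita morphisms that project one structure onto the other \cite{BCLX}.

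\medskip
\emph{$\bullet$ The main results.}
For every quasi-Poisson groupoid we prove the following (Theorems \ref{thm:two}, \ref{thm:main} and \ref{thm:anchor}).
\begin{enumerate}
\item The whole complex $(C(\G),\partial)$ is an $L_\infty$-algebra, containing the graded weak Lie $2$-algebra $\LL(\G)$ of \cite{CLL} as a strict subalgebra.
\item This structure is transferred from a commutative algebra $\WW(\G)$ whose only higher brackets are binary and ternary. They are derivations in each argument and are compatible with $d$.
\item The $L_\infty$-algebras $\LL(\G)$, $C(\G)$ and $\WW(\G)$ are Morita invariant.
\item With the total differential $d+\partial$, the $L_\infty$-algebra $\WW(\G)$ is isomorphic to an abelian one.
\item The morphism of \cite{CLL} to multivector fields has an extension to $\WW(\G)$. It is a quasi-isomorphism in the non-degenerate case.
\end{enumerate}
In particular, $H^\bullet(\G,\Omega^\bullet)$ is a Poisson algebra and the differentiable cohomology of $\G$ is a Gerstenhaber algebra.

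\medskip
\emph{$\bullet$ Sources of the method.}
The manifolds $\G_n$ carry no natural bivector fields. We therefore use Pridham's resolution of a groupoid by a simplicial Lie algebroid \cite{Pr1,Pr2}. The main step, Proposition \ref{prop:lift}, lifts $(P,\Phi)$ to this resolution as a family parametrized by simplices.

We also use Voronov's derived brackets \cite{Vo}, and the higher Koszul brackets and thick morphisms of Khudaverdian and Voronov \cite{KV1,KV2}. For Poisson manifolds, statement (4) is due to Sharygin and Talalaev \cite{ST}, and our argument follows Fiorenza and Manetti \cite{FM}. The general theory of shifted Poisson structures \cite{CPTVV,Pr1,Pr2} compares the complexes of forms and of multivector fields in the non-degenerate case. It is related to algebraic quasi-Poisson groupoids in \cite{Sa}. We use no theorem from that theory.

\medskip
\emph{$\bullet$ Future work.}
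We do not treat higher groupoids. Nor do we compare the complex of multivector fields in Section \ref{sec:anchor} with the cochain complex of the cotangent groupoid.

\medskip
\emph{$\bullet$ Structure of the paper.}
Section \ref{sec:pre} collects the algebraic tools. Section \ref{sec:forms} constructs the brackets and proves (1)--(4). Section \ref{sec:anchor} proves (5), using a lemma placed in the appendix.

\section{Preliminaries of algebraic objects}\label{sec:pre}

\subsection{$L_\infty$-algebras and derived brackets}
Signs are governed by total degrees. An \textbf{$L_\infty$-structure} on $V$ will mean a square-zero coderivation of degree $1$ on the reduced symmetric coalgebra of $V[3]$, with Taylor coefficients $\ell_k$. In the skew-symmetric convention of \cite{CLL}, this is an $L_\infty$-structure on $V[2]$.

A morphism $(\phi_k)$ is \textbf{strict} if $\phi_k=0$ for $k\geq2$, and is an \textbf{isotopy} if $\phi_1=\mathrm{id}$. When $V=\bigoplus V^{p,q}$, we call a structure or a morphism \textbf{homogeneous} if $\ell_k$ has bidegree $(1-k,3-2k)$, or $\phi_k$ has bidegree $(1-k,2-2k)$.

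\begin{lemma}[Homotopy transfer, {\cite[Chapter 10]{LV}}]\label{lem:HT}
Let $V$ be an $L_\infty$-algebra and $e:V\to V'$ a surjective quasi-isomorphism of complexes.
\begin{enumerate}
\item[(i)] The complex $V'$ has an $L_\infty$-structure admitting morphisms $V\to V'$ and $V'\to V$ whose linear parts are $e$ and a right inverse of $e$.
\item[(ii)] If $V'$ is already an $L_\infty$-algebra and $e$ is strict, then every chain map right inverse to $e$ is the linear part of a morphism $V'\to V$.
\end{enumerate}
Homogeneous data give homogeneous structures and morphisms.
\end{lemma}

For (ii), one transfers with a homotopy taking values in $\ker e$; the transferred structure is then the given one.

\begin{theorem}[\cite{Vo,Ba}]\label{thm:Vo}
Let a graded Lie algebra be the direct sum of subalgebras $\fa$ and $\mathfrak b$, with $\fa$ abelian, and let $\pr$ be the projection to $\fa$. To a derivation $D$ preserving $\mathfrak b$, assign the coderivation $\widehat D$ with Taylor coefficients
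\[
(a_1,\dots,a_k)\longmapsto\pr[\cdots[Da_1,a_2],\dots,a_k].
\]
Then $D\mapsto\widehat D$ preserves graded commutators.
\end{theorem}

\subsection{Koszul systems}
The following notion will let us treat groupoids, algebroids and nerves in the same way.

\begin{definition}
A \textbf{Koszul system} is a vector space $\KK=\bigoplus_{p,w,q\geq0}\KK^{p,w,q}$ with
\begin{itemize}
\item a bracket of tridegree $(-1,-1,-1)$ making $\KK[3]$ a graded Lie algebra;
\item anticommuting square-zero derivations $d$ and $\partial$ of this bracket, of tridegrees $(1,0,0)$ and $(0,0,1)$.
\end{itemize}
We call $p$ the \textbf{form degree}, $w$ the \textbf{weight} and $q$ the \textbf{level}, and write $|\cdot|=p+w+q$.
\end{definition}

The subspaces $\fa(\KK)=\KK^{\bullet,0,\bullet}$ and $\fp(\KK)=\KK^{0,\bullet,\bullet}$ are abelian for degree reasons. For $F,G\in\fp(\KK)$, put $\{F,G\}=[F,dG]$ and $F^c=(-1)^{|F|}dF$. Applying $d$ to $[F,G]=0$ and to $[F,dG]$ gives
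\begin{equation}\label{cartan}
[F^c,G]=\{F,G\},\qquad [F^c,G^c]=\{F,G\}^c,\qquad \partial(F^c)=(\partial F)^c .
\end{equation}
Hence $(\fp(\KK)[2],\partial,\{\cdot,\cdot\})$ is a differential graded Lie algebra (DGLA).

A \textbf{Poisson element} is a Maurer--Cartan element $\pi=\pi_2+\pi_3$ of this DGLA with $\pi_2\in\KK^{0,2,1}$ and $\pi_3\in\KK^{0,3,0}$. Explicitly,
\begin{equation}\label{MC}
\partial\pi_2=0,\qquad \partial\pi_3=-\tfrac12\{\pi_2,\pi_2\},\qquad\{\pi_2,\pi_3\}=0 .
\end{equation}
Its \textbf{twist} by $\Lambda\in\KK^{0,2,0}$ is the gauge transform
\begin{equation}\label{twist}
\pi^\Lambda=\pi-\partial\Lambda+\{\Lambda,\pi_2\}-\tfrac12\{\Lambda,\partial\Lambda\}.
\end{equation}
The remaining terms of the gauge action vanish because their level is negative.

\begin{proposition}\label{prop:alg}
Let $\pi$ be a Poisson element of $\KK$.
\begin{enumerate}
\item[(i)] The operations
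\[
\ell_1=\partial,\qquad \ell_2(a,b)=[[\pi_2^c,a],b],\qquad \ell_3(a,b,b')=[[[\pi_3^c,a],b],b']
\]
form a homogeneous $L_\infty$-structure on $\fa(\KK)$, of which $d$ is a derivation. Morphisms of Koszul systems induce strict morphisms.
\item[(ii)] Each $\Lambda\in\KK^{0,2,0}$ gives a homogeneous isotopy from the structure of $\pi$ to that of $\pi^\Lambda$. Composition of these isotopies corresponds to addition of the $\Lambda$'s.
\item[(iii)] The $L_\infty$-structure $(d+\partial,\ell_2,\ell_3)$ is isotopic to $(d+\partial,0,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:Vo}, with $\mathfrak b$ the part of positive weight, and write $\widehat x$ for $\widehat{\ad x}$. If $x$ has weight $w\geq1$, then $\widehat x$ has only a $w$-ary coefficient. For $w\geq2$ it shortens words, so it can be exponentiated. The coderivations $\widehat d$ and $\widehat\partial$ have only linear coefficients.

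By \eqref{cartan} and \eqref{MC}, the derivation $\partial+\ad\pi^c$ squares to zero. It anticommutes with $d$ because $d\pi^c=0$. This proves (i).

By \eqref{cartan}, conjugation by $\exp\widehat{\Lambda^c}$ takes $\widehat\partial+\widehat{\pi^c}$ to the same expression for $\pi^\Lambda$. Also $\{\Lambda,\Lambda'\}=0$, its level being negative. This proves (ii).

Finally, $\pi$ has degree $0$ in $\KK[3]$ and commutes with $\fp(\KK)$. Therefore
\[
e^{\widehat\pi}(\widehat d+\widehat\partial)e^{-\widehat\pi}=\widehat d+\widehat\partial+\widehat x,
\qquad x=-d\pi-\partial\pi-\tfrac12[\pi,d\pi]=\pi^c ,
\]
which proves (iii).
\end{proof}

Our examples come from the Koszul bracket \cite{Ko}. Let $Y$ be a graded manifold with a Poisson bracket of degree $-k$, and let $d=\pm\dR$. Then $\Omega(Y)$ has a unique Poisson bracket of degree $-k-1$ for which $d$ is a derivation and
\[
[F,G]=0,\qquad [F,dG]=\{F,G\}\qquad (F,G\in C^\infty(Y)).
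\]
We need only shifted cotangent bundles, where this bracket is constant in Darboux coordinates.

\begin{lemma}\label{lem:coiso}
The forms whose pullback to a coisotropic submanifold of $Y$ vanishes are closed under the Koszul bracket.
\end{lemma}

\begin{proof}
Locally they are the ideal generated by $\mathcal I$ and $d\mathcal I$, where $\mathcal I$ is the ideal of the submanifold. Now $[\mathcal I,\mathcal I]=0$, $[\mathcal I,d\mathcal I]\subset\mathcal I$ and $[d\mathcal I,d\mathcal I]\subset d\mathcal I$.
\end{proof}

\subsection{Totalization}
Let $(R_n,d_R)$ be the algebra of polynomial forms on the simplex $\Delta^n$, which has barycentric coordinates $t_j$ and vertices $e_j$. A nonempty subset $I\subset[n]$ determines a face $\Delta^I\cong\Delta^{|I|-1}$. For a sequence $(\beta^{(n)})$, we write $\beta^{(I)}$ for $\beta^{(|I|-1)}$, with its indices relabelled by $I$.

Let $V^\bullet$ be a semicosimplicial complex, with structure maps $V^{|I|-1}\to V^n$. Its Thom--Whitney totalization $\TW(V^\bullet)$ consists of the sequences $\beta^{(n)}\in R_n\otimes V^n$ such that $\beta^{(n)}|_{\Delta^I}$ is the image of $\beta^{(I)}$. Integration over the simplices is a surjective quasi-isomorphism from $\TW(V^\bullet)$ to the total complex of $V^\bullet$. For algebras it is multiplicative in cohomology \cite{Du,NA}.

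\begin{lemma}\label{lem:const}
Let $E^\bullet$ be a semicosimplicial vector space whose structure maps $E^{|I|-1}\to E^n$ are all isomorphisms. Then these maps depend only on $n$ and $|I|$.
\end{lemma}

\begin{proof}
Let $a,b:E^0\to E^1$ be the two vertex maps and $\epsilon_{jk}:E^1\to E^2$ the edge maps. We have
\[
\epsilon_{01}a=\epsilon_{02}a,\qquad\epsilon_{02}b=\epsilon_{12}b,\qquad\epsilon_{01}b=\epsilon_{12}a .
\]
The first two equations show that the $\epsilon_{jk}$ agree, and the third gives $a=b$. Hence all vertex maps $E^0\to E^n$ agree. Composing any structure map with a vertex map gives a vertex map, and the claim follows.
\end{proof}

\section{Forms on the nerve of a quasi-Poisson groupoid}\label{sec:forms}

\subsection{The Koszul systems arising from a Lie groupoid}
Consider the cotangent groupoid $T^*[1]\G\rightrightarrows A^*[1]$ \cite{Ma}. Functions on $T^*[1]\G$ are multivector fields, with the Schouten bracket. Functions on $A^*[1]$ are sections $u\in\Gamma(\wedge^\bullet A)$, and $s^*u=\overleftarrow u$, $t^*u=\overrightarrow u$.

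Equip $\Omega(T^*[1]\G)$ with $d=-\dR$ and the corresponding Koszul bracket. Let $\fg$ be its subspace of multiplicative forms, and let $\fh=\Omega(A^*[1])$, with $d=\dR$. Both are graded by form degree and by weight, the weight being the polynomial degree along the fibres over $\G$ or $M$.

\begin{lemma}\label{lem:B}
The space $\fg$ is closed under the bracket. For $x\in\fg$ and $h\in\fh$, there is a unique $x\triangleright h\in\fh$ with
\[
[x,s^*h]=s^*(x\triangleright h),\qquad[x,t^*h]=t^*(x\triangleright h).
\]
Place $\fh$ in level $0$ and $\fg$ in level $1$. Then $\BB(\G)=\fh\oplus\fg$ is a Koszul system, with $\partial h=s^*h-t^*h$ and $[x,h]=(-1)^{|x|-1}x\triangleright h$.
\end{lemma}

\begin{proof}
The graph of the multiplication is Lagrangian in the product of three copies of $T^*[1]\G$, the last taken with the opposite bracket. With subscripts indicating the factors, the forms
\[
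x_1+x_2-x_3,\qquad (s^*h)_1-(t^*h)_2,\qquad (t^*h)_1-(t^*h)_3
\]
pull back to zero on the graph. We apply Lemma \ref{lem:coiso} three times.
\begin{itemize}
\item Two forms of the first kind give $[\fg,\fg]\subset\fg$.
\item The first and second kinds give $\pr_1^*[x,s^*h]=\pr_2^*[x,t^*h]$ on composable pairs. Taking either arrow to be a unit produces $x\triangleright h$.
\item The third and second kinds give $[t^*h,s^*h']=0$.
\end{itemize}
Consequently $[h,h']_\fh:=(\partial h)\triangleright h'$ satisfies $s^*[h,h']_\fh=[s^*h,s^*h']$, and $\partial(x\triangleright h)=[x,\partial h]$. Since $s^*$ is injective, $\partial:\fh\to\fg$ is a crossed module of graded Lie algebras, and $\BB(\G)[3]$ is its associated DGLA. The required properties of $d$ follow from $ds^*=-s^*d$ and $dt^*=-t^*d$.
\end{proof}

By construction, $\fa(\BB(\G))=\LL(\G)$, while
\[
\VV(\G):=\fp(\BB(\G))=\big(\Gamma(\wedge^\bullet A)\to\mathfrak X^\bullet_{\mathrm{mult}}(\G)\big)
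\]
is the DGLA of multiplicative multivector fields. By \eqref{MC}, its Poisson elements $P+\Phi$ are exactly the quasi-Poisson structures.

The infinitesimal counterpart of $\BB(\G)$ is $\Aa(\G)=\Omega(T^*[2]A[1])$, with $d=\dR$ and the Koszul bracket. Take coordinates $x^i,\xi^\alpha$ on $A[1]$, with conjugate momenta $\chi_i,\theta_\alpha$. We give $x,\xi,\theta,\chi$ the tridegrees
\[
(0,0,0),\qquad(0,0,1),\qquad(0,1,0),\qquad(0,1,1).
\]
Let $Q$ be the Hamiltonian of $-d_A$, where $d_A$ is the Chevalley--Eilenberg differential, and set $\partial=[Q^c,\cdot]$. Then $\Aa(\G)$ is a Koszul system, and $\fa(\Aa(\G))$ is the Weil algebra $W(A)=\Omega(A[1])$.

The level $0$ part of $\Aa(\G)$ is $\fh$. The coordinates $\xi,\chi,d\xi,d\chi$ of level $1$ are conjugate to the coordinates of level $0$; this is the isomorphism $T^*[2]A[1]\cong T^*[2]A^*[1]$ of \cite{Ro}. So $X\mapsto[X,\cdot]$ identifies the elements of level $1$ with the derivations of the algebra $\fh$. Moreover, any element of positive level is determined by its brackets with $\fh$.

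\begin{proposition}\label{prop:ve}
There is a unique morphism of Koszul systems $\ve:\BB(\G)\to\Aa(\G)$ that is the identity on $\fh$.
\end{proposition}

\begin{proof}
For $x\in\fg$, the operator $[x,\cdot]$ is a derivation of the algebra $\fh$. Let $\ve(x)$ be the corresponding element of level $1$. Bracketing with $\fh$ shows that $\ve$ preserves brackets and commutes with $d$.

The maps $h\mapsto\ve(\partial h)$ and $h\mapsto[Q^c,h]$ are odd derivations on $\fh$ that anticommute with $d$. For the first, this follows from $[\ve(\partial h),h']=(-1)^{|h|}[h,h']_\fh$. It is therefore enough to compare them on $f\in C^\infty(M)$ and $u\in\Gamma(A)$. In both systems,
\[
\{\partial u,u'\}=-[u,u']_A,\qquad\{\partial u,f\}=-\rho(u)f .
\]
In $\BB(\G)$ this follows from $\overleftarrow u=-\mathrm{inv}_*\overrightarrow u$, and in $\Aa(\G)$ from Cartan's formulas. The bracket $\{\partial f,u\}$ is then determined by $\partial\{f,u\}=0$, and $\{\partial f,f'\}=0$. So $\ve$ commutes with $\partial$ in level $0$.

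For $x\in\fg$, the derivation property of $\partial$ now gives $[\partial\ve(x),h]=\ve[\partial x,h]=0$ for all $h$. Hence $\partial\ve(x)=0$.
\end{proof}

Let $r:N'\to N$ be a submersion of graded manifolds. Forms $\beta'$ on $T^*[k]N'$ and $\beta$ on $T^*[k]N$ are \textbf{related}, written $\beta'\sim\beta$, if they have the same pullback to $N'\times_NT^*[k]N$.

For a Morita morphism $r:\G'\to\G$, this defines relatedness in $\Aa$ and in level $1$ of $\BB$. In level $0$ of $\BB$, we ask for equal pullbacks to $M'\times_MA^*[1]$. This is equivalent to $s^*h'\sim s^*h$, to $t^*h'\sim t^*h$, and to relatedness in $\Aa$. In weight $0$, the relation means $\beta'=r^*\beta$. In form degree $0$, it means that $\beta'$ projects to $\beta$.

\begin{lemma}\label{lem:rel}
The related pairs form Koszul subsystems of $\BB(\G')\times\BB(\G)$ and of $\Aa(\G')\times\Aa(\G)$. The map $\ve$ preserves relatedness.
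\end{lemma}

\begin{proof}
The correspondence $N'\times_NT^*[k]N$ is Lagrangian in $T^*[k]N'\times\overline{T^*[k]N}$. The first claim follows from Lemma \ref{lem:coiso}, since $Q'\sim Q$.

For the second, choose coordinates in which $A'[1]\to A[1]$ is the projection $(x,\xi,x'',\xi'')\mapsto(x,\xi)$. The correspondence is then $\chi''=\theta''=0$. Two elements $X',X$ of level $1$ are related exactly when the coefficients of $\xi,\xi'',\chi$ and their differentials in $X'-X$ vanish modulo $\theta'',d\theta''$. Up to sign, these coefficients are the brackets of $X'-X$ with $\theta,\theta'',x$ and their differentials. The functions $\theta,\theta'',x$ are germs of elements related to $\theta,0,x$, respectively. So the condition for $\ve(\beta')\sim\ve(\beta)$ follows from the first claim for $\BB$.
\end{proof}

\subsection{Morita invariance of the graded weak Lie $2$-algebra}
Let $\Pi$ be a $k$-vector field and $\Theta_1,\dots,\Theta_k$ forms on $\G$. Up to sign, $[\cdots[\Pi,\Theta_1],\dots,\Theta_k]$ is the form $\iota_\Pi(\Theta_1,\dots,\Theta_k)$ obtained by contracting one leg of $\Pi$ with each $\Theta_i$. Since $d$ is a derivation,
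\[
[\cdots[\Pi^c,\Theta_1],\dots,\Theta_k]=\pm d\,\iota_\Pi(\Theta_1,\dots,\Theta_k)+\sum_i\pm\iota_\Pi(\Theta_1,\dots,d\Theta_i,\dots,\Theta_k).
\]
For $\Pi=P$ this is the bracket $[\Theta_1,\Theta_2]_P$ of \cite{CLL}. For $\Pi=\overleftarrow\Phi$ it is their formula for $s^*[\Theta_1,\Theta_2,\Theta_3]_3$. Also $s^*\ell_2(\Theta,\gamma)=\pm[\Theta,s^*\gamma]_P$ for $\gamma\in\Omega^\bullet(M)$.

Thus Proposition \ref{prop:alg}(i), applied to $P+\Phi\in\BB(\G)$, gives the graded weak Lie $2$-algebra of \cite[Theorem 3.6(i)]{CLL}, written in our sign convention.

\begin{theorem}\label{thm:two}
The graded weak Lie $2$-algebra $\LL(\G)$ is Morita invariant. A twist induces an isotopy. A Morita morphism $r:\G'\to\G$ projecting $(P',\Phi')$ to $(P,\Phi)$ induces a strict quasi-isomorphism $r^*:\LL(\G)\to\LL(\G')$.
\end{theorem}

\begin{proof}
The statement on twists is Proposition \ref{prop:alg}(ii). Proposition \ref{prop:alg}(i), applied to the system of related pairs and its two projections, shows that $r^*$ is strict. It is a quasi-isomorphism because $\LL(\G)$ computes $H^q(\G,\Omega^p)$ for $q=0,1$.
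\end{proof}

\subsection{Lifting a quasi-Poisson structure to the nerve}
We use the following result of \cite[Proposition 2.5]{BCLX}; see also \cite{Ye}. Let $r:\G'\to\G$ be a Morita morphism.
\begin{itemize}
\item The complex of projectable elements of $\VV(\G')$ maps quasi-isomorphically both to $\VV(\G')$ and to $\VV(\G)$.
\item An Ehresmann connection $\nabla$ for $M'\to M$ gives a chain map $\lambda:\VV(\G)\to\VV(\G')$ with $\lambda(\Pi)\sim\Pi$. It is induced by the horizontal lifts $X\mapsto(\nabla t_*X,X,\nabla s_*X)$ on $T\G$ and $u\mapsto(u,\nabla\rho u)$ on $A$.
\end{itemize}
We obtain isomorphisms $r^!:H(\VV(\G))\to H(\VV(\G'))$, compatible with composition.

\begin{lemma}\label{lem:L}
Let $\Pi'$ be a multiplicative multivector field on $\G'$.
\begin{enumerate}
\item[(i)] If $\Pi'\sim\partial u$, there is a unique $u'\sim u$ with $\partial u'=\Pi'$.
\item[(ii)] If $\Pi'=\partial u'$ is projectable, then $u'$ is projectable.
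\end{enumerate}
\end{lemma}

\begin{proof}
The elements related to $0$ form an acyclic two-term complex, so $\partial$ maps its level $0$ bijectively to its level $1$. Apply this to $\Pi'-\partial\lambda(u)$ to get (i).

In (ii), the quasi-isomorphism to $\VV(\G')$ gives $\Pi'=\partial u''$ with $u''$ projectable. It also shows that the cocycle $u'-u''$ is projectable.
\end{proof}

By uniqueness, the element in (i) for a composite of two Morita morphisms can be found in two steps, provided $\Pi'$ is projectable along the first one. We call this the \emph{transitivity} of Lemma \ref{lem:L}.

Let $\HH_n\rightrightarrows\G_n$ be the groupoid whose arrows $g\to g'$ are the tuples $(k_0,\dots,k_n)$ of arrows of $\G$ with $g'_{ij}k_j=k_ig_{ij}$. Thus $\HH_0=\G$. Forgetting the indices outside $I$ gives a Morita morphism $r_I:\HH_n\to\HH_{|I|-1}$, and we write $r_j=r_{\{j\}}$. The Lie algebroid of $\HH_n$ is $A_n=\bigoplus_jr_j^*A$.

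Give forms on $\Delta^n$ their degree as level, and add $d_R$ to $\partial$. Define
\[
\BB_\Delta=\Big\{(\beta^{(n)})\in\prod_nR_n\otimes\BB(\HH_n)\ :\ \beta^{(n)}|_{\Delta^I}\sim\beta^{(I)}\text{ along }r_I\text{ for all }n,I\Big\},
\]
the product being taken in each tridegree. Define $\Aa_\Delta$ in the same way. By Lemma \ref{lem:rel}, these are Koszul systems, with morphisms
\begin{equation}\label{span}
\BB(\G)\xleftarrow{\ \ev\ }\BB_\Delta\xrightarrow{\ \ve\ }\Aa_\Delta,\qquad\ev(\beta)=\beta^{(0)} .
\end{equation}

We shall produce cocycles as follows. Suppose that $\beta_j^{(n)}$ of level $1$ and $\beta_{jk}^{(n)}$ of level $0$ in $\BB(\HH_n)$ satisfy
\[
\partial\beta_{jk}=\beta_k-\beta_j,\qquad\beta_{ij}+\beta_{jk}=\beta_{ik},
\]
and are related to $\beta^{(I)}_j$ and $\beta^{(I)}_{jk}$ whenever their indices lie in $I$. Then
\begin{equation}\label{whitney}
\sum_jt_j\beta_j^{(n)}+\sum_{j,k}t_j\,dt_k\,\beta_{jk}^{(n)}=\beta_0^{(n)}+\partial\Big(\sum_kt_k\beta_{0k}^{(n)}\Big)
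\end{equation}
is a $\partial$-cocycle of $\BB_\Delta$. The left side shows the compatibility with faces, and the right side shows that it is closed.

\begin{proposition}\label{prop:lift}
The map $\ev:\fp(\BB_\Delta)\to\VV(\G)$ has the following properties.
\begin{enumerate}
\item[(i)] Every multiplicative multivector field $\Pi$ is the image of a cocycle of level $1$.
\item[(ii)] If $z$ is a cocycle of level $1$ and $\ev z=\partial u$, there is a unique $U$ of level $0$ with $\partial U=z$ and $\ev U=u$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:const}, the isomorphism $r_I^!$ depends only on $n$ and $|I|$. We use this in both parts.

(i) Choose an Ehresmann connection for $s:\G\to M$. For fixed $j$, the arrows $g_{ij}$, $i\neq j$, identify $\G_n$ with the fibre product of $n$ copies of $s:\G\to M$. So $r_j:\G_n\to M$ carries the product connection. Let $\Pi_j^{(n)}$ be the resulting horizontal lift of $\Pi$. If $j\in I$, then $r_I$ forgets some factors, and hence $\Pi_j^{(n)}\sim\Pi_j^{(I)}$.

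Since $r_0^!=r_1^!$, we have $\Pi_1^{(1)}-\Pi_0^{(1)}=\partial\Lambda$ for some $\Lambda$. For $j<k$, Lemma \ref{lem:L}(i) gives a unique $\Lambda_{jk}^{(n)}$ with
\[
\partial\Lambda_{jk}^{(n)}=\Pi_k^{(n)}-\Pi_j^{(n)},\qquad\Lambda_{jk}^{(n)}\sim\Lambda\ \text{ along }r_{\{j,k\}} .
\]
By transitivity, $\Lambda_{jk}^{(n)}\sim\Lambda_{jk}^{(I)}$ for $j,k\in I$.

The element $c=\Lambda^{(2)}_{01}+\Lambda^{(2)}_{12}-\Lambda^{(2)}_{02}$ is closed. Subtract from $\Lambda$ the closed element that corresponds to $c$ under the common isomorphism $r^!_{\{j,k\}}$. This changes each $\Lambda_{jk}^{(2)}$ by $-c$, so we may assume $c=0$.

For any $n$ and $i<j<k$, the element $\Lambda^{(n)}_{ij}+\Lambda^{(n)}_{jk}-\Lambda^{(n)}_{ik}$ is now closed and related to $0$. It therefore vanishes. Extend $\Lambda_{jk}^{(n)}$ skew-symmetrically in $j,k$ and apply \eqref{whitney}.

(ii) Write $z^{(n)}=\Pi^{(n)}+\mu^{(n)}$, where $\Pi^{(n)}$ is a polynomial family of multiplicative multivector fields and $\mu^{(n)}\in R_n^1\otimes\Gamma(\wedge^\bullet A_n)$. The equation $\partial z=0$ says that $d_R\mu^{(n)}=0$ and that, for each $j$,
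\[
z^{(n)}=\Pi^{(n)}(e_j)+\partial\int_{e_j}\mu^{(n)} .
\]
Here $\int_{e_j}\mu^{(n)}$ is the primitive vanishing at $e_j$.

Since $\Pi^{(n)}(e_j)\sim\partial u$ along $r_j$, there is a unique $u_j^{(n)}\sim u$ with $\partial u_j^{(n)}=\Pi^{(n)}(e_j)$. Put
\[
U_j^{(n)}=u_j^{(n)}+\int_{e_j}\mu^{(n)} .
\]
Then $\partial U_j^{(n)}=z^{(n)}$. By transitivity, $U_j^{(n)}|_{\Delta^I}\sim U_j^{(I)}$ whenever $j\in I$.

The differences $c_{jk}^{(n)}=U_k^{(n)}-U_j^{(n)}$ are closed, so they are constant on $\Delta^n$ and belong to $H^0(\VV(\HH_n))$. For $j<k$ we have $c_{jk}^{(n)}=r^!_{\{j,k\}}c_{01}^{(1)}$. Thus the three terms in $c_{01}^{(2)}+c_{12}^{(2)}=c_{02}^{(2)}$ are equal, and must vanish. It follows that $c_{01}^{(1)}=0$, and then that all $c^{(n)}_{jk}$ vanish. So $U_j^{(n)}$ is independent of $j$ and defines the required $U$.

For uniqueness, a cocycle $U$ of level $0$ is constant on each simplex, with value $r_0^!(\ev U)$.
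\end{proof}

A \textbf{lift} of $(P,\Phi)$ is a Poisson element $\pi\in\BB_\Delta$ with $\ev\pi=P+\Phi$.

\begin{corollary}\label{cor:lift}
Every cocycle $\pi_2\in\BB_\Delta^{0,2,1}$ with $\ev\pi_2=P$ extends uniquely to a lift of $(P,\Phi)$. In particular, lifts exist. If $\pi,\pi'$ are Poisson elements with $\ev\pi'=(\ev\pi)^{\Lambda_0}$, there is a unique $\Lambda$ with $\ev\Lambda=\Lambda_0$ and $\pi'=\pi^\Lambda$.
\end{corollary}

\begin{proof}
The cocycle $-\frac12\{\pi_2,\pi_2\}$ has image $\partial\Phi$, so Proposition \ref{prop:lift}(ii) determines $\pi_3$. The element $\{\pi_2,\pi_3\}$ has level $0$, is closed by the Jacobi identity, and has image $0$. By uniqueness it vanishes.

For the last claim, Proposition \ref{prop:lift}(ii) gives a unique $\Lambda$ with $\partial\Lambda=\pi_2-\pi_2'$ and $\ev\Lambda=\Lambda_0$. Then $\pi^\Lambda$ and $\pi'$ have the same component of weight $2$ and the same image. By the first claim they are equal.
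\end{proof}

\subsection{The homotopy Poisson algebra arising from a quasi-Poisson groupoid}
Put
\[
\WW(\G)=\fa(\Aa_\Delta)=\TW(W(A_\bullet)).
\]
This is a commutative algebra, bigraded by form degree and level, and $d,\partial$ are derivations of it. Let $e:\WW(\G)\to C(\G)$ be restriction to the zero sections $\G_n\subset A_n[1]$, followed by integration over the simplices.

\begin{lemma}\label{lem:e}
The map $e$ commutes with $d$ and $\partial$. It is a surjective quasi-isomorphism for $\partial$, and is multiplicative in cohomology.
\end{lemma}

\begin{proof}
The bundle projections $A_n[1]\to\G_n$ commute with face maps and split the restriction, which is therefore surjective on totalizations. By the properties of integration, it remains to show that the kernel of restriction has an acyclic total complex. This is a first-quadrant double complex. So it suffices to show that the cosimplicial space $n\mapsto W^{p,q}(A_n)$ is acyclic for each level $q\geq1$.

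Write points of $A_n$ as $(g;a_0,\dots,a_n)$, and let $\sigma_j$ be the degeneracy maps of the nerve. The vector bundle morphisms
\[
h_j:A_n\to A_{n+1},\qquad(g;a_0,\dots,a_n)\mapsto(\sigma_jg;a_0,\dots,a_j,0,\dots,0)
\]
form a simplicial homotopy between the identity and $(g;a)\mapsto(g;0)$. The latter map induces zero in positive level. Hence $\sum_j(-1)^jh_j^*$ is, up to sign, a contracting homotopy.
\end{proof}

We can now state the first main result.

\begin{theorem}\label{thm:main}
Let $(\G,P,\Phi)$ be a quasi-Poisson groupoid.
\begin{enumerate}
\item[(i)] Each lift of $(P,\Phi)$ gives $\WW(\G)$ a homogeneous $L_\infty$-structure $(\partial,\ell_2,\ell_3)$, with no further brackets. The brackets are derivations of the product in each argument, and $d$ is a derivation of the brackets. Any two lifts give canonically isotopic structures.
\item[(ii)] The complex $(C(\G),\partial)$ has a homogeneous $L_\infty$-structure for which $e$ is the linear part of a quasi-isomorphism and the graded weak Lie $2$-algebra $\LL(\G)$ is a strict subalgebra. Its isotopy class is independent of the choices.
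\item[(iii)] Twisting $(P,\Phi)$ changes both structures by isotopies. If a Morita morphism $f:\G'\to\G$ projects $(P',\Phi')$ to $(P,\Phi)$, then $f^*$ is the linear part of $L_\infty$-quasi-isomorphisms $\WW(\G)\to\WW(\G')$ and $C(\G)\to C(\G')$.
\item[(iv)] The $L_\infty$-algebra $(\WW(\G),d+\partial,\ell_2,\ell_3)$ is isotopic to $(\WW(\G),d+\partial,0,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:alg} to $\ve(\pi)\in\Aa_\Delta$, where $\pi$ is a lift. The bracket of $\Aa_\Delta$ is a biderivation, which gives the Leibniz rules. Together with Corollary \ref{cor:lift}, this proves (i), (iv), and the statement on twists for $\WW(\G)$.

\smallskip
(ii) Transfer the structure along $e$, using Lemma \ref{lem:HT}(i). An isotopy of $\WW(\G)$, composed with the two transfer morphisms, gives an isotopy of $C(\G)$. So the isotopy class is independent of choices and of twists.

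By \eqref{span} we have strict morphisms
\[
\LL(\G)\xleftarrow{\ \ev\ }\TW(\LL(\HH_\bullet))\xrightarrow{\ \ve\ }\WW(\G).
\]
All the maps $r_I^*$ are quasi-isomorphisms on $\LL$. By Lemma \ref{lem:const}, the cosimplicial differentials of $H(\LL(\HH_\bullet))$ are alternately zero and invertible, starting with zero. Hence $\ev$ is a quasi-isomorphism.

Define a right inverse $\varsigma$ of $\ev$ by
\[
\varsigma(\gamma)^{(n)}=\sum_jt_j\,r_j^*\gamma,\qquad
\varsigma(\Theta)^{(n)}=\sum_jt_j\,r_j^*\Theta+\sum_{j,k}t_j\,dt_k\,g_{jk}^*\Theta ,
\]
for $\gamma\in\Omega^\bullet(M)$ and multiplicative $\Theta$. Here $g_{jk}$ is viewed as a map $\G_n\to\G$. Multiplicativity, applied to $g'_{ij}k_j=k_ig_{ij}$ and to $g_{ij}g_{jk}=g_{ik}$, gives the hypotheses of \eqref{whitney}. So $\varsigma(\Theta)$ is closed. Since $g_{jk}^*\partial\gamma=r_k^*\gamma-r_j^*\gamma$, we also have $\varsigma(\partial\gamma)=\partial\varsigma(\gamma)$. Thus $\varsigma$ is a chain map.

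Restriction to the zero section kills $\ve(r_j^*\Theta)$, and $\int_{\Delta^1}(t_0\,dt_1-t_1\,dt_0)=1$. Therefore $e\circ\ve\circ\varsigma$ is the inclusion $\LL(\G)\subset C(\G)$. By Lemma \ref{lem:HT}, this inclusion is the linear part of a homogeneous morphism $\phi:\LL(\G)\to C(\G)$.

Extend the maps $\phi_k$, $k\geq2$, to homogeneous symmetric multilinear maps on $C(\G)$. Together with the identity, they define an automorphism $\Psi$ of the symmetric coalgebra, and $\Psi^{-1}\phi$ is induced by the inclusion. Conjugating the structure on $C(\G)$ by $\Psi$ therefore makes the inclusion strict.

\smallskip
(iii) It remains to treat $f:\G'=\G[X]\to\G$. It induces Morita morphisms $f_n:\HH_n'\to\HH_n$, and $\G_n'=\G_n\times_{M^{n+1}}X^{n+1}$. A connection for $X\to M$ gives product connections for all the $f_n$. The associated horizontal lifts $\lambda$ preserve relatedness along the $r_I$.

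Let $\pi$ be a lift of $(P,\Phi)$. Then $\pi_2'=\lambda(\pi_2)$ is a cocycle for $\G'$, related to $\pi_2$, with $\ev\pi_2'=\lambda(P)$. By Lemma \ref{lem:L}(i), $P'-\lambda(P)=\partial\Lambda$ with $\Lambda\sim0$. Twisting $(P',\Phi')$ by $\Lambda$ keeps it related to $(P,\Phi)$, so we may assume $P'=\lambda(P)$. Extend $\pi_2'$ to a lift $\pi'$ of $(P',\Phi')$.

By \eqref{MC}, $\partial\pi_3'\sim\partial\pi_3$. Lemma \ref{lem:L}(ii), applied to each coefficient in $R_n$, shows that $\pi_3'$ projects to some sequence $\tilde\pi_3$. As the $f_n$ are surjective and commute with the $r_I$, this sequence lies in $\BB_\Delta$. It satisfies $\partial\tilde\pi_3=\partial\pi_3$ and $\ev\tilde\pi_3=\Phi$. By Proposition \ref{prop:lift}(ii), $\tilde\pi_3=\pi_3$.

Thus $\pi'\sim\pi$. By Lemma \ref{lem:rel}, the map $f^*:\WW(\G)\to\WW(\G')$ is strict for these lifts. Since $ef^*=f^*e$, it is a quasi-isomorphism, and composing with the transfer morphisms gives the claim for $C$.
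\end{proof}

\begin{corollary}\label{cor:coh}
With the cup product, $\bigoplus_{p,q}H^q(\G,\Omega^p)$ is a graded Poisson algebra. Its bracket has bidegree $(-1,-1)$, and $d$ is a derivation of it. The formula $\{f,g\}=[f,dg]$ makes the differentiable cohomology $H^\bullet(\G,\Omega^0)$ a Gerstenhaber algebra. Both structures are Morita invariant.
\end{corollary}

\begin{proof}
Pass to cohomology in Theorem \ref{thm:main}, where isotopies act as the identity. The subalgebra with $p=0$ is abelian, so the computation in \eqref{cartan} shows that $\{\cdot,\cdot\}$ is a Lie bracket on it.
\end{proof}

\begin{example}
Let $\mathfrak k$ be a Lie algebra and $\G=\mathfrak k^*$ its linear Poisson group. By Bott's theorem \cite{Bo}, $H^q(\G,\Omega^p)=\wedge^{q-p}\mathfrak k\otimes S^p\mathfrak k$. The generators are the linear functions $x\in\mathfrak k$ and their differentials. The weak Lie $2$-algebra is just $\mathbb R\oplus\mathfrak k\oplus d\mathfrak k$, with
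\[
[x,y]=0,\qquad[x,dy]=\pm[x,y]_{\mathfrak k},\qquad[dx,dy]=\pm d[x,y]_{\mathfrak k}.
\]
The Leibniz rule gives $[dx,(dy)^q]=\pm q\,(dy)^{q-1}d[x,y]_{\mathfrak k}$. If $\mathfrak k$ is not abelian, the bracket is therefore nonzero in every simplicial degree $q\geq1$.
\end{example}

\section{Relating forms and multivector fields}\label{sec:anchor}

Let $\PP(\G)=\fp(\Aa_\Delta)$. This DGLA consists of compatible families of multivector fields on the $A_n[1]$. Fix a lift of $(P,\Phi)$, and write $\pi$ for its image in $\PP(\G)$.

\begin{theorem}\label{thm:anchor}
There is an $L_\infty$-morphism
\[
F:(\WW(\G),d+\partial,\ell_2,\ell_3)\longrightarrow(\PP(\G),\partial+\{\pi,\cdot\},\{\cdot,\cdot\})
\]
with the following properties.
\begin{enumerate}
\item[(i)] The coefficient $F_k$ sends forms of degrees $p_1,\dots,p_k$ to elements of weight at least $p_1+\dots+p_k-k+1$. The components of exactly this weight form a morphism
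\[
F^0:(\WW(\G),\partial,\ell_2,\ell_3)\longrightarrow(\PP(\G),\partial,\{\cdot,\cdot\}).
\]
\item[(ii)] If $\pr_\fp$ denotes projection to form degree $0$, then
\[
F_1^0(\omega)=\pr_\fp e^{\ad\pi_2}\omega,\qquad F_2^0(\omega,\omega')=\pr_\fp e^{\ad\pi_2}[[\pi_3,\omega],\omega'] .
\]
\item[(iii)] If $(P,\Phi)$ is non-degenerate, then $F$ and $F^0$ are quasi-isomorphisms.
\end{enumerate}
\end{theorem}

\begin{remark}
The formulas in (ii) make sense in every Koszul system and commute with both arrows in \eqref{span}. In $\BB(\G)$ they give, up to sign, the maps $\wedge^\bullet P^\sharp$, $\wedge^\bullet p^\sharp$ and $\nu$ of \cite[Theorem 3.6(iii)]{CLL}. For $k\geq3$, the map $F_k^0$ vanishes on elements of level at most $1$, because its value would have negative level. In this sense $F^0$ extends the morphism of \cite{CLL}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:anchor}]
The construction is a version with parameters, and with the de Rham differential included, of the thick morphism of \cite{KV2}.

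\smallskip
\emph{The two structures in coordinates.}
Fix $n$. Let $z^a$ be coordinates on $A_n[1]$, with $v^a=dz^a$ and momenta $y_a$ satisfying $\{y_a,z^b\}=\delta_a^b$. We suppress $z$ from the arguments of functions. For an odd function $K$, write $K_a=\partial K/\partial z^a$ and $K^a=\partial K/\partial y_a$. Left and right derivatives of odd functions agree, and $\frac12\{K,K\}=K^aK_a$.

Take $K=Q+\pi^{(n)}$. The Maurer--Cartan equation reads
\begin{equation}\label{KK}
d_RK+K^aK_a=0 .
\end{equation}

Identities between Taylor coefficients can be tested on elements $\omega$ of total degree $3$ with coefficients in an auxiliary nilpotent graded commutative algebra. For such $\omega$, the source structure is encoded by
\[
\ell(\omega)=(d+\partial)\omega+\tfrac12\ell_2(\omega,\omega)+\tfrac16\ell_3(\omega,\omega,\omega)=d_R\omega+d\omega-\pr e^{[\cdot,\omega]}dK .
\]
The algebra automorphism $e^{[\cdot,\omega]}$ fixes $z$ and $v$. It adds $\eta_a=\partial\omega/\partial v^a$ to $y_a$, and adds $(-1)^{|z^a|}\omega_a$ to $dy_a$. Since $dK=v^aK_a+dy_aK^a$, we get
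\begin{equation}\label{HJ}
\ell(\omega)=d_R\omega+v^a\omega_a+K^a(\eta)\,\omega_a-v^aK_a(\eta).
\end{equation}
The target structure is encoded by $\ell'(F)=d_R(K+F)+(K+F)^a(K+F)_a$.

\smallskip
\emph{The morphism.}
Put $S(y,\eta)=K(y+\eta)-K(y)-K(\eta)$, and define
\begin{equation}\label{crit}
F(\omega)(y)=\omega(v)-v^a\eta_a+S(y,\eta),
\end{equation}
evaluated at the stationary point in $(v,\eta)$:
\[
\eta_a=\frac{\partial\omega}{\partial v^a}(v),\qquad v^a=K^a(y+\eta)-K^a(\eta).
\]
By nilpotence, iteration gives a unique solution of these equations. The expansion of $F(\omega)$ in powers of $\omega$ defines the maps $F_k$. Formula \eqref{crit} involves only fibrewise addition and the canonical pairing, so it does not depend on coordinates.

At a stationary point we may differentiate \eqref{crit} with $v$ and $\eta$ held fixed. Thus the variation of $F(\omega)$ in a direction $\dot\omega$ is $\dot\omega(v)$, and, writing $F=F(\omega)$,
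\begin{align*}
(K+F)^a&=K^a(y+\eta)=v^a+K^a(\eta),\\
(K+F)_a&=\omega_a+K_a(y+\eta)-K_a(\eta),\\
d_R(K+F)&=d_R\omega+(d_RK)(y+\eta)-(d_RK)(\eta).
\end{align*}
Using \eqref{KK}, first at $y+\eta$ and then at $\eta$, we find
\begin{align*}
\ell'(F)&=d_R\omega-(d_RK)(\eta)+\big(v^a+K^a(\eta)\big)\big(\omega_a-K_a(\eta)\big)\\
&=d_R\omega+v^a\omega_a+K^a(\eta)\,\omega_a-v^aK_a(\eta).
\end{align*}
By \eqref{HJ}, this is the variation of $F(\omega)$ in the direction $\ell(\omega)$. That is the equation for an $L_\infty$-morphism.

Next let $K'\sim K$ along a submersion $r$, so that $S'(r^*y,r^*\eta)=S(y,\eta)$. If $(v,\eta)$ is stationary for $(\omega,y)$, put $\eta'=r^*\eta$ and $v'=\partial_{\eta'}S'(r^*y,\eta')$. Then $r_*v'=v$, and $(v',\eta')$ is stationary for $(r^*\omega,r^*y)$ with the same value. Hence $F'(r^*\omega)\sim F(\omega)$. The maps for different $n$ therefore assemble to a morphism $\WW(\G)\to\PP(\G)$.

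\smallskip
\emph{Proof of} (i) \emph{and} (ii).
Replace $S$ in \eqref{crit} by $S_c(y,\eta)=c^{-1}S(cy,\eta)$. Rescaling $v$ shows that this multiplies the weight $w$ component of $F_k$ by $c^{\,w-1-\sum(p_i-1)}$. Since $S(0,\eta)=0$, the function $S_c$ is polynomial in $c$. So no negative exponent occurs, and $F^0$ is obtained at $c=0$.

Grade the source by $p-1$ and the target by $w-1$. The operations $\partial$, $\ell_2$, $\ell_3$ and $\{\cdot,\cdot\}$ preserve these gradings, while $d$ and $\{\pi,\cdot\}$ raise them. The part of the morphism equation that preserves the gradings proves (i).

We have $S_0=y_a\pi_2^a(\eta)+y_a\pi_3^a(\eta)$, whose terms are linear and quadratic in $\eta$, respectively. With $v_0^a=\pi_2^a(y)$, it follows that
\[
F^0(\omega)=\omega(v_0)+y_a\pi_3^a\big(\partial_v\omega(v_0)\big)+O(\omega^3).
\]
Now $\frac12[[\pi_3,\omega],\omega]=y_a\pi_3^a(\partial_v\omega)$. On functions of $z,v,y$, the operator $\pr_\fp e^{\ad\pi_2}$ is the substitution $v=v_0$. This proves (ii).

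\smallskip
\emph{Proof of} (iii).
The filtrations by form degree and by weight are finite in each total degree. So it suffices to treat $F_1^0$ on forms of a fixed degree $w$.

Let $W_n$ be the complex of $w$-forms on $A_n[1]$, and $\Pol_n$ the complex of functions of weight $w$ on $T^*[2]A_n[1]$. Let $R_n^\circ\subset R_n$ consist of the forms whose pullback to the boundary vanishes. Truncating sequences presents $\WW(\G)$ and $\PP(\G)$ as limits of towers. In the first tower the maps are onto, with kernels $R_n^\circ\otimes W_n$. By Lemma \ref{lem:app}, the maps in the second are also onto, with kernels quasi-isomorphic to their subcomplexes $R_n^\circ\otimes\Pol_n$. By the five lemma and the Milnor exact sequence, it is enough to show that
\[
F_1^0:R_n^\circ\otimes W_n\longrightarrow R_n^\circ\otimes\Pol_n
\]
is a quasi-isomorphism for every $n$.

This map is multiplication by a cocycle in $R_n\otimes\mathrm{Hom}(W_n,\Pol_n)$. By the Poincar\'e lemma, that cocycle is cohomologous to its value $\psi:W_n\to\Pol_n$ at $e_0$. So it suffices to show that $\psi$ is a quasi-isomorphism.

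Filter $W_n$ and $\Pol_n$ by the powers of the ideal generated by the coordinates $\xi$. These filtrations are finite. The associated graded complexes are bounded complexes of vector bundles on $\G_n$. Up to shifts, they are $\wedge^\bullet A_n^*$ tensored with the $w$-th graded symmetric powers of $T^*\G_n\to A_n^*$ and of $A_n\to T\G_n$. The map $\psi$ induces the $w$-th symmetric power of the chain map $\psi^\sharp$ defined by $\pi_2^{(n)}(e_0)$.

This bivector is related to $\ve(P)$ along $r_0$. Hence $r_{0*}\psi^\sharp r_0^*$ is, up to signs, the chain map induced by $P^\sharp$. The maps $r_{0*}$ and $r_0^*$ are pointwise quasi-isomorphisms, because $r_0$ is a Morita morphism. By non-degeneracy, so is $\psi^\sharp$, and so are its symmetric powers. A bounded, pointwise exact complex of vector bundles is exact on sections. Applying this to the mapping cone completes the proof.
\end{proof}

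\appendix
\section{An extension lemma}

Fix a weight $w$, and keep the notation $\Pol_n$ and $R_n^\circ$. Let $R_J$ and $R_J^\circ$ be the corresponding spaces of forms on a face $\Delta^J$. Let $\PP_{\leq n}$ be the complex of truncated sequences $(F^{(0)},\dots,F^{(n)})$ of weight $w$ satisfying the compatibility conditions that define $\PP(\G)$.

\begin{lemma}\label{lem:app}
The map $\PP_{\leq n}\to\PP_{\leq n-1}$ is surjective. The inclusion of $R_n^\circ\otimes\Pol_n$ in its kernel is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $Z_I\subset T^*[2]A_n[1]$ be the subbundle of covectors pulled back along $r_I$. For a nonempty proper subset $J\subset[n]$, let $E_J$ be the complex of families of functions of weight $w$ on the $Z_I$, $J\subset I\subsetneq[n]$, that agree under restriction. We claim that restriction
\[
\res_J:\Pol_n\longrightarrow E_J
\]
is surjective with acyclic kernel.

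Choose $j\in J$. The vertical bundle of $r_j:A_n[1]\to A[1]$ is $\bigoplus_{i\neq j}U_i$, where $U_i$ is the vertical bundle of the map forgetting $i$. For $I\ni j$, the vertical bundle of $r_I$ is $\bigoplus_{i\notin I}U_i$. After choosing a complement to the vertical bundle of $r_j$, we can decompose $\Pol_n$ by the degrees in the $U_i$. Restriction to $Z_I$ discards exactly the summands involving some $U_i$ with $i\notin I$. Hence $\res_J$ is surjective, and its kernel is the sum of the summands involving every $U_i$ with $i\notin J$.

Filter this kernel by powers of the ideal generated by $\xi$. At a point of $\G_n$, each $U_i$ is a two-term complex whose differential is an isomorphism, and the complement can be chosen to be a subcomplex. So the fibre of the associated graded complex is a sum of tensor products, each containing a positive symmetric power of an acyclic complex. It is therefore exact at every point, and the claim follows.

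Now let $F^{(0)},\dots,F^{(n-1)}$ be given. The conditions on $F^{(n)}$ prescribe $\res_J(F^{(n)}|_{\Delta^J})\in R_J\otimes E_J$ for each proper face, and these prescriptions are consistent under restriction to smaller faces. Both $\res_J$ and restriction of polynomial forms to the boundary of $\Delta^J$ are surjective. So we can construct $F^{(n)}$ on the proper faces by induction on their dimension, and then extend it to $\Delta^n$. This proves surjectivity.

Finally, filter the kernel by vanishing on the skeleta of $\Delta^n$. The last term is $R_n^\circ\otimes\Pol_n$. By the same extension procedure, the other subquotients are direct sums of the complexes $R_J^\circ\otimes\ker(\res_J)$, which are acyclic.
\end{proof}

\end{document}
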